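\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\newcommand{\F}{\mathbb F}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Linearity of modular Lie algebras of finite coclass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an infinite-dimensional pro-nilpotent Lie algebra of finite coclass over a field $F$ of positive characteristic $p$. No grading is assumed. We prove that either $L$ contains a free Lie algebra of rank two, or $L$ is linear over $F((s))$. For $p>3$ we show that, after extending scalars, an insoluble linear $L$ has an open ideal which is a lattice in a form of $B\otimes O$, where $B$ is a simple Block algebra and $O$ is a truncated polynomial algebra.
\end{abstract}

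\maketitle

\section{Introduction}

Let $L=L^1\supseteq L^2\supseteq\cdots$ be the lower central series of an infinite-dimensional, residually nilpotent Lie algebra. One says that $L$ has {\em finite coclass} if $L/L^2$ is finite-dimensional and $\dim(L^i/L^{i+1})=1$ for all large $i$. It has {\em maximal class} if $\dim(L/L^i)=i$ for all $i>1$. We call $L$ {\em complete} if it is the inverse limit of the quotients $L/L^i$. Complete algebras of finite coclass are the counterparts of pro-$p$ groups of finite coclass.

Those groups are soluble, as conjectured in~\cite{LGN} and proved as part of the coclass theorems~\cite{LG,Sha1}. Shalev and Zelmanov~\cite{SZ} obtained a corresponding theory in characteristic zero, for graded Lie algebras generated in degree one. In positive characteristic solubility fails: Shalev~\cite{Sha2} built insoluble graded algebras of maximal class as loop algebras of certain finite-dimensional simple Lie algebras. Caranti, Mattarei and Newman~\cite{CMN} then found uncountably many non-periodic examples, by iterating a process called {\em inflation}.

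Later work has been organized by the grading. An {\em algebra of type $1$} is a graded algebra of maximal class generated in degree one, and those were classified by Caranti and Newman~\cite{CN} and Jurman~\cite{Jur}. For $n>1$, an {\em algebra of type $n$} has a graded basis $z,e_n,e_{n+1},\ldots$ with $[e_i,z]=e_{i+1}$, and is described by its {\em sequence} $(\beta_i)$, where $[e_i,e_n]=\beta_ie_{i+n}$. Type $2$ was settled by Caranti and Vaughan-Lee~\cite{CVL00,CVL03}. Major steps for type $p$ are due to Iusa, Mattarei and Scarbolo~\cite{IMS}, and for other types to Mattarei and Ugolini~\cite{MU}.

Behind this programme stands the question of what should replace the solubility theorem in positive characteristic. For algebras with no grading we know of no previous structure theorem. The usual associated graded algebra loses too much to be of direct use: it is metabelian for every algebra of type $n>1$. Our main result is an answer, valid over every field of positive characteristic, in the form of an alternative in the spirit of Tits~\cite{Tits}.

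\begin{thm}\label{thm:main}
Let $L$ be a complete Lie algebra of finite coclass over a field $F$ of characteristic $p>0$. The following are equivalent.
\begin{itemize}
\item[(a)] $L$ has no free Lie subalgebra of rank two.
\item[(b)] $L$ satisfies a polynomial identity.
\item[(c)] Some $L^r$ is a free module of finite rank over a power series ring $F[[s]]$, with $sL^i\subseteq L^{i+1}$ for $i\ge r$, on which $L$ acts $F[[s]]$-linearly.
\item[(d)] $L$ embeds in $\mathfrak{gl}_m\bigl(F((s))\bigr)$ for some $m$.
\end{itemize}
\end{thm}

Our second result identifies the simple Lie algebras which can obstruct solubility. Let $A$ be a finite elementary abelian $p$-group and $\omega$ an alternating biadditive map from $A\times A$ to a field. The {\em Block algebra} $B(A,\omega)$, denoted by $L(A,0,\omega)$ in the notation of~\cite{Blo58}, has basis $\{b_\alpha:0\neq\alpha\in A\}$ and product $[b_\alpha,b_\beta]=\omega(\alpha,\beta)b_{\alpha+\beta}$. We write $O_k$ for the polynomial algebra in $k\ge0$ variables modulo their $p$th powers. The hypothesis on $F$ below can always be met by extending scalars.

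\begin{thm}\label{thm:block}
Let $L$ be a complete Lie algebra of finite coclass over an uncountable algebraically closed field $F$ of characteristic $p>3$. Then exactly one of the following holds.
\begin{itemize}
\item[(i)] Some $L^r$ is abelian.
\item[(ii)] Some $L^r$ is a Lie algebra over a ring $F[[s]]$, free of finite rank, and
\[
L^r\otimes_{F[[s]]}\bar K\cong B(A,\omega)\otimes_{\bar K} O_k
\]
for a simple Block algebra $B(A,\omega)$ over the algebraic closure $\bar K$ of $F((s))$.
\item[(iii)] $L$ contains a free Lie algebra of rank two.
\end{itemize}
\end{thm}

Shalev's algebras fall under (ii), and we construct a much larger family there in Section~\ref{sec:examples}. The non-periodic algebras of~\cite{CMN} fall under (iii) after completion, according to the following consequence for graded algebras. It holds for all types and all positive characteristics, including two. For $n=1$ we assume as usual that some $z$ of degree one satisfies $[L_i,z]=L_{i+1}$ for all $i$.

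\begin{cor}\label{cor:type}
An algebra of type $n$ in positive characteristic satisfies a polynomial identity if and only if its sequence is ultimately periodic. In that case it shares an ideal of finite codimension with an algebra of type $1$. Otherwise its completion contains a free Lie algebra of rank two.
\end{cor}

We do not classify the algebras in (iii), nor do we determine exactly which forms of Block algebras occur in (ii). The restriction $p>3$ in Theorem~\ref{thm:block} comes from our use of the classification of simple modular Lie algebras.

We now outline the paper. In Section~\ref{sec:uniform} we identify an ideal of $L$ with a module of power series, and regard its Lie product as a functional on $F[[x,y]]$. The key distinction is whether that functional has a nonzero annihilator. If it does, the Jacobi identity confines its support to a finite additive group, and this produces the series $s$ (Section~\ref{sec:algebraic}). If it does not, the $p$th powers of inner derivations are severely restricted. In Sections~\ref{sec:unbounded} and~\ref{sec:bounded} we deduce that $L$ then satisfies no identity. The latter section uses deflation from~\cite{CMN} and the classification of algebras of type $1$. Our attention to derivations commuting with $\ad z$ was suggested by the translates of~\cite{CVL03,IMS}. The results stated above are proved in Sections~\ref{sec:main} and~\ref{sec:block}.

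\section{Uniform elements and $p$th powers}\label{sec:uniform}

In Sections~\ref{sec:uniform}--\ref{sec:bounded} the field $F$ is uncountable and algebraically closed, of characteristic $p>0$, and $L$ is complete of finite coclass.

Choose $r_0$ such that $\dim(L^i/L^{i+1})=1$ for $i\ge r_0$. For each such $i$, the elements $z$ with $[z,L^i]\subseteq L^{i+2}$ form a proper subspace containing $L^2$. As $F$ is uncountable, some $z$ avoids all those subspaces. Fix such a {\em uniform} element $z$ and put $t=\ad z$. Then $L^{r_0}$ is a free $F[[t]]$-module of rank one, so we may identify
\[
L^r=t^rF[[t]]\qquad\text{for }r\ge r_0.
\]
We call these ideals the {\em tails} of $L$, and write $v$ for the $t$-adic valuation. A nonzero closed $t$-invariant subspace of a tail is a tail. A continuous endomorphism of a tail which commutes with $t$ is multiplication by a power series.

For $r\ge r_0$ define a continuous linear map $\varphi_r\colon F[[x,y]]\to F[[t]]$ by
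\[
\varphi_r(x^iy^j)=t^{-r}[t^{r+i},t^{r+j}].
\]
Because $t$ is a derivation, $\varphi_r$ is $F[[t]]$-linear when we set $t=x+y$. Its annihilator is the ideal
\[
\mathfrak a_r=\{g\in F[[x,y]]:\varphi_r(gh)=0\text{ for all }h\}.
\]
We have $g\in\mathfrak a_{r+1}$ if and only if $xyg\in\mathfrak a_r$. Hence the condition $\mathfrak a_r\ne0$ does not depend on $r$. When it holds we say that $L$ is {\em algebraic} (with respect to $z$). This is so if some tail is abelian.

\begin{lemma}\label{lem:power}
For $u\in L^r$ there are $\pi(u)\in L^r$ and $A_u\in F[[t]]$ such that
\[
(\ad u)^p=\ad\pi(u)+A_u\quad\text{on }L^r,
\qquad
t^q\pi(u)=(\ad u)^{p-1}(t^qu)
\]
for $q=1,p,p^2,\ldots$. If $L$ is not algebraic, then only powers of $p$ occur as exponents in $A_u$.
\end{lemma}

\begin{proof}
Define $\pi(u)$ by the second formula with $q=1$. In the enveloping algebra we have $[z^q,u^p]=(\ad u)^{p-1}(t^qu)$. Thus $u^p-\pi(u)$ commutes with $z$, and hence with each $z^q$. This gives both formulas. Multiplication by $A_u$ is a derivation of $L^r$, which means that $A_u(x+y)-A_u(x)-A_u(y)\in\mathfrak a_r$. If $\mathfrak a_r=0$, then $A_u$ is additive.
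\end{proof}

We will use the following argument of Jacobson~\cite{Jac55} twice.

\begin{lemma}\label{lem:jacobson}
Let $S\ne0$ be a finite-dimensional centreless Lie algebra over an algebraically closed field of characteristic $p$, with an invertible derivation $D$. Then for some $u\in S$ the derivation $(\ad u)^p$ commutes with $D$ and is not nilpotent.
\end{lemma}

\begin{proof}
Choose a power $q$ of $p$ such that the derivation $D^q$ is semisimple, and let $u$ be an eigenvector of $D^q$. Then $[D^q,(\ad u)^p]=\ad\bigl((\ad u)^{p-1}D^qu\bigr)=0$. Similarly $[D,(\ad u)^p]=\ad w$ for some $w\in S$. As $\ad w$ commutes with $D^q$, we get $D^qw=0$, so $w=0$. The eigenvectors of $D^q$, together with zero, span $S$ and are closed under the Lie product. If all were ad-nilpotent, then $S$ would be nilpotent by the Engel--Jacobson theorem~\cite[Chapter~II]{Jac62}, and would have a nonzero centre.
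\end{proof}

\section{The algebraic case}\label{sec:algebraic}

\begin{prop}\label{prop:algebraic}
If $L$ is algebraic, then some nonzero $s\in tF[[t]]$ commutes with the action of $L$ on some tail.
\end{prop}

\begin{proof}
Suppose first that a tail $L^r$ is abelian, and let $q\ge r$ be a power of $p$. For $u\in L$ the commutator $[t^q,\ad u]=\ad\bigl((\ad z)^qu\bigr)$ vanishes on $L^r$, so $s=t^q$ will do. From now on assume that no tail is abelian.

We use $x$ and $t=x+y$ as coordinates. Since $tg\in\mathfrak a_r$ implies $g\in\mathfrak a_r$, the Weierstrass preparation theorem shows that $F[[x,t]]/\mathfrak a_r$ is a finite torsion-free $F[[t]]$-module. Hence $\mathfrak a_r$ is generated by a distinguished polynomial $P(x,t)$ in $x$, of degree $e>0$. After increasing $r$ we may assume that $x$ does not divide $P$. Write $\varphi=\varphi_r$. The determinant
\[
\Delta=\det\bigl(\varphi(x^{i+j})\bigr)_{0\le i,j<e}\in F[[t]]
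\]
is nonzero, because $\mathfrak a_r$ contains no nonzero polynomial in $x$ of degree less than $e$.

We now translate the Jacobi identity. Define $\psi\colon F[[x_1,x_2,x_3]]\to F[[t]]$ by
\[
\psi(x_1^ix_2^jx_3^l)=t^{-r}\bigl[[t^{r+i},t^{r+j}],t^{r+l}\bigr],
\]
and set $b=x_1+x_2$ and $t=b+x_3$. Thus $\psi$ is obtained by applying $\varphi$ in the variables $x_1,x_2$, with output variable $b$, and then in the variables $b,x_3$. We claim that the annihilator of $\psi$ is the ideal $\bigl(P(x_1,b),P(b,t)\bigr)$. Both generators clearly annihilate $\psi$. Conversely, let $g$ annihilate $\psi$, and write $g\equiv\sum_{i<e}g_i(b,t)x_1^i$ modulo $P(x_1,b)$. Then $P(b,t)$ divides $\sum_ig_i(b,t)\,\varphi(x^{i+j})(b)$ for every $j$, and hence divides each $\Delta(b)g_i(b,t)$. But $\Delta(b)$ is a unit times a power of $b$, so $P(b,t)$ divides each $g_i$, as claimed.

By the Jacobi identity $\psi$ is minus the sum of its two cyclic permutations. These are annihilated by $P(x_2+x_3,t)$ and $P(x_3+x_1,t)$, respectively. Therefore
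\begin{equation}\label{eq:jacobi}
P(x_2+x_3,t)\,P(x_3+x_1,t)\in\bigl(P(x_1,b),P(b,t)\bigr).
\end{equation}

Let $\Omega$ be an algebraic closure of $F((t))$. For nonzero $\gamma\in\Omega$ of positive valuation, let $R(\gamma)$ be the set of roots of $P(x,\gamma)$. These roots are again nonzero and of positive valuation. Let $\Lambda(\gamma)$ be the finite additive group generated by $\gamma$ and $R(\gamma)$. Since $\Omega$ is also an algebraic closure of $F((\gamma))$, the substitution $t\mapsto\gamma$ extends to an automorphism $\sigma_\gamma$ of $\Omega$, and $\Lambda(\gamma)=\sigma_\gamma\Lambda(t)$. In particular, all these groups have the same order.

Let $\beta\in R(t)$ and $\alpha\in R(\beta)$. Evaluating Equation~\eqref{eq:jacobi} at $(\alpha,\beta-\alpha,t-\beta)$ shows that $t-\alpha$ or $t-\beta+\alpha$ belongs to $R(t)$. In either case $\alpha\in\Lambda(t)$. Hence $\Lambda(\beta)\subseteq\Lambda(t)$, and equality holds by comparing orders.

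The product of the nonzero elements of $\Lambda(t)$ is fixed by all automorphisms of $\Omega$ over $F((t))$. So, for some power $q$ of $p$, its $q$th power is a nonzero series $s\in tF[[t]]$. For every $\beta\in R(t)$ we have $s(\beta)=\sigma_\beta(s)=s(t)$, because $\Lambda(\beta)=\Lambda(t)$. Thus $s(x)-s(t)$ is nilpotent modulo $P$. Raising $s$ to a further power of $p$, we may assume that $s(x)-s(t)\in\mathfrak a_r$. This says that $[su,w]=s[u,w]$ for $u,w\in L^r$, that is, $s$ lies in the centroid of $L^r$.

The centre of $L^r$ is closed and $t$-invariant, hence zero, and so the centroid is commutative. For $u\in L$ the commutator $[\ad u,s]$ lies in the centroid. Consequently $[\ad u,s^p]=ps^{p-1}[\ad u,s]=0$, and $s^p$ has the required property.
\end{proof}

\section{Unbounded degree of commutativity}\label{sec:unbounded}

In this section and the next we assume that $L$ is not algebraic, and we prove that $L$ satisfies no nonzero multilinear identity $f(x_1,\ldots,x_m)$. As no tail is abelian, we may define the {\em degree of commutativity}
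\[
d(k)=\min\bigl\{v([t^i,t^j])-i-j:\ i,j\ge k\bigr\}\ge0
\qquad(k\ge r_0),
\]
a nondecreasing function of $k$. With $\nu(k)=k+d(k)$ we have
\begin{equation}\label{eq:bound}
v([u,w])\ge v(w)+\nu(k)\qquad\text{for }u,w\in L^k.
\end{equation}
Call $k$ a {\em jump} if $d(k)<d(k+1)$.

\begin{lemma}\label{lem:jump}
Let $k$ be a jump. If $v(u)=k<v(w)$, then $v([u,w])=v(w)+\nu(k)$. Moreover, $\nu(k)$ is a power of $p$.
\end{lemma}

\begin{proof}
For $j>k$ let $c_j$ be the coefficient of $t^{j+\nu(k)}$ in $[t^k,t^j]$. In the equation $t[t^k,t^j]=[t^{k+1},t^j]+[t^k,t^{j+1}]$, the term $[t^{k+1},t^j]$ has valuation greater than $j+1+\nu(k)$. Hence $c_j=c_{j+1}$. This common value is nonzero because $d(k)<d(k+1)$, and the first assertion follows.

Now Lemma~\ref{lem:power} gives $v(\pi(u))=k+(p-1)\nu(k)>k$, whence
\[
\nu\bigl(v(\pi(u))\bigr)\ge k+(p-1)\nu(k)+d(k+1)>p\nu(k).
\]
So, for $v(w)$ large, $(\ad u)^pw$ has valuation $v(w)+p\nu(k)$ while $[\pi(u),w]$ has larger valuation. Therefore $v(A_u)=p\nu(k)$, which is a power of $p$ by Lemma~\ref{lem:power}.
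\end{proof}

We need a spanning set for multilinear Lie polynomials. For $m\ge2$, the Leibniz rule allows us to write
\begin{equation}\label{eq:eliminate}
f=\sum_{j=2}^m g_j(x_2,\ldots,[x_1,x_j],\ldots,x_m)
\end{equation}
with each $g_j$ multilinear of degree $m-1$. Iterating this leads to monomials indexed by {\em trees}, by which we mean maps $\rho\colon\{1,\ldots,m-1\}\to\{2,\ldots,m\}$ with $\rho(i)>i$. If $i_1<\cdots<i_l$ are the {\em children} of $j$, that is, the elements of $\rho^{-1}(j)$, define recursively
\[
w_j(\rho)=(\ad w_{i_l}(\rho))\cdots(\ad w_{i_1}(\rho))\,x_j.
\]
Then $f$ is a linear combination, with nonzero coefficients, of the monomials $w_m(\rho)$ for $\rho$ in some nonempty set $\mathcal S$ of trees.

\begin{prop}\label{prop:unbounded}
If $d$ is unbounded, then $f$ is not an identity of $L$.
\end{prop}

\begin{proof}
We substitute $x_j=t^{a_j}$ for suitable integers $a_j\ge r_0$. Define recursively
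\[
b_j(\rho)=a_j+\sum_{\rho(i)=j}\nu\bigl(b_i(\rho)\bigr).
\]
Note that $b_j(\rho)-a_j$ depends only on $\rho$ and $a_1,\ldots,a_{j-1}$, and that
\begin{equation}\label{eq:total}
b_m(\rho)=\sum_{j\le m}a_j+\sum_{j<m}d\bigl(b_j(\rho)\bigr).
\end{equation}
We always take $a_j>b_i(\rho)$ for all $i<j$ and all $\rho$. Then $w_m(\rho)$ has valuation at least $b_m(\rho)$, by Equation~\eqref{eq:bound}. By Lemma~\ref{lem:jump}, equality holds if $b_1(\rho),\ldots,b_{m-1}(\rho)$ are jumps. It therefore suffices to arrange that $b_m$ has a unique minimum on $\mathcal S$, at a tree for which those numbers are jumps.

Suppose first that the distances between consecutive jumps are unbounded. Put $\mathcal S_0=\mathcal S$, and for $j=1,\ldots,m-1$ proceed as follows. Let $h$ be the least value of $b_j(\rho)-a_j$ on $\mathcal S_{j-1}$. Choose a large jump $k_j$ such that $d$ is constant on $[k_j-h,k_j]$, and set
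\[
a_j=k_j-h,\qquad \mathcal S_j=\{\rho\in\mathcal S_{j-1}:b_j(\rho)=k_j\}.
\]
Finally choose $a_m$ large. We have $d(b_j(\rho))\ge d(k_j)$ for every $\rho$, with strict inequality on $\mathcal S_{j-1}\setminus\mathcal S_j$. By Equation~\eqref{eq:total}, the minimum of $b_m$ on $\mathcal S$ is attained precisely on $\mathcal S_{m-1}$. A tree $\rho$ in that set satisfies $\sum_{\rho(i)=j}\nu(k_i)=k_j-a_j$ for $j<m$. Since the $\nu(k_i)$ are distinct powers of $p$, these equations determine $\rho$, as required.

Suppose now that any $C$ consecutive integers beyond some $C_0\ge r_0$ include a jump. As $\nu$ is strictly increasing and takes powers of $p$ as values at jumps, we have
\begin{equation}\label{eq:double}
\nu(b+2C)\ge2\nu(b)\qquad\text{for }b\ge C_0.
\end{equation}
Call $(a_1,\ldots,a_m)$ {\em sparse} if $a_1\ge\max(C_0,2C)$ and
\[
a_j\ge a_1+\sum_{i<j}\max_\rho\nu\bigl(b_i(\rho)\bigr)\qquad\text{for }j>1.
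\]
The subtree of $\rho$ at $j$ consists of $j$ and its descendants. If $\rho$ and $\rho'$ have the same subtree at $j$, then $b_j(\rho)=b_j(\rho')$. We claim that otherwise $|b_j(\rho)-b_j(\rho')|\ge a_1$, and that the sign of the difference is the same for all sparse tuples.

We argue by induction on $j$. Let $i$ be largest such that $i$ is a child of $j$ in just one of the trees, or in both but with different subtrees at $i$. Children larger than $i$ contribute equally to $b_j(\rho)$ and $b_j(\rho')$. The two contributions of $i$ differ by at least $a_i$, with a sign independent of the tuple. This is clear in the first case, and follows from the induction hypothesis and Equation~\eqref{eq:double} in the second. The contributions of smaller children differ by at most $a_i-a_1$ in total. The claim follows.

Taking $j=m$ we see that $b_m$ has a unique minimum on $\mathcal S$, at a tree $\rho_0$ which does not depend on the sparse tuple. We can now choose $a_1,a_2,\ldots$ in turn so that the tuple is sparse and each $b_j(\rho_0)$ with $j<m$ is a jump.
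\end{proof}

\section{Bounded degree of commutativity}\label{sec:bounded}

We continue to assume that $L$ is not algebraic, and now suppose that $d(k)$ has a constant value $d$ for $k\ge r$. Filter $L^r$ by giving $L^{i-d}$ degree $i$, and let $G$ be the associated graded Lie algebra. It has a basis $(e_i)_{i\ge n}$, where $n=r+d$ and $e_i$ is the image of $t^{i-d}$. It also has the derivation $t\colon e_i\mapsto e_{i+1}$, so that $Ft\ltimes G$ is an algebra of type $n$. Multilinear identities of $L$ hold in $G$. By definition of $d$, the $e_i$ with $i\ge k$ do not span an abelian algebra for any $k$.

Taking leading terms in Lemma~\ref{lem:power}, with $u=t^{i-d}$, we find scalars $\mu_i,\lambda_i$ such that
\begin{equation}\label{eq:graded}
(\ad e_i)^p=\mu_i\ad e_{pi}+\lambda_it^{pi},
\qquad
(\ad e_i)^{p-1}e_{i+q}=\mu_ie_{pi+q}
\end{equation}
for all powers $q$ of $p$. Furthermore, $\lambda_i=0$ unless $i$ is a power of $p$.

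For a power $q\ge n$ of $p$, let $I_q$ be the span of the elements $E_i=e_{qi}$ with $i\ge1$, and let $Z=t^q$. Then $N(q)=FZ\ltimes I_q$ is an algebra of type $1$, with $[Z,E_i]=E_{i+1}$. It is an iterated deflation in the sense of~\cite{CMN}. We need the following part of the classification.

\begin{thm}[\cite{CN,Jur}]\label{thm:type1}
Let $N=\bigoplus N_i$ be an algebra of type $1$ in characteristic $p$, and let $y$ span $C_{N_1}(N_2)$. Then $N$ is soluble, or its sequence of two-step centralizers $C_{N_1}(N_i)$ is ultimately periodic, or $[y,N_i]=0$ for all $i\ge2$ not divisible by $p$.
\end{thm}

Indeed, the last condition characterizes inflated algebras~\cite[Proposition~7.4]{CMN}. An algebra which is not inflated is an Albert--Frank--Shalev loop algebra, a soluble limit of those, or, when $p=2$, a Bi-Zassenhaus loop algebra. We exclude the first two alternatives for $N(q)$.

\begin{lemma}\label{lem:insoluble}
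No $N(q)$ is soluble.
\end{lemma}

\begin{proof}
Otherwise the last nonzero term of the derived series contains almost all $E_i$, and after increasing $q$ we may assume that $I_q$ is abelian. For $i$ divisible by $q$, Equation~\eqref{eq:graded} then gives $\mu_i=0$, and also $\lambda_i=0$ upon applying its first formula to $e_q$. Thus the operators $Y_i=\ad E_{i+1}$ on $G$, for $i\ge0$, are nilpotent, commute with each other, and satisfy $[Z,Y_i]=Y_{i+1}$.

Fix $c\ge n$ and put $u_l=e_{c+ql}$. We claim that some $Y_i$ kills $u_l$ for all large $l$. Suppose not. Then $Y_0u_l\ne0$ for infinitely many $l$.

For such an $l$ we have $Y_iu_l\ne0$ for all $i$. In fact, if $Y_iu_l=0$, then $Y_iu_{l+1}=0$, because $u_{l+1}$ is a multiple of $Y_0u_l$. Hence $Y_{i+1}u_l=ZY_iu_l-Y_iu_{l+1}=0$. Inductively $Y_ju_l=0$ for all $j\ge i$, and so $Y_i$ kills every $Z^hu_l$, against our supposition.

Take two such indices $l<l'$ and let $W=Y_{l'-l-1}$. Then $Wu_l$ is a nonzero multiple of $u_{l'}$, and so $WY_iu_l=Y_iWu_l\ne0$ for every $i$. Thus $Wu_h\neq0$ for all $h\ge l$. This contradicts the nilpotency of $W$, and proves the claim.

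Applying the claim to each residue class modulo $q$, we find an $e_i$ which commutes with all $e_j$ for $j$ large. Because $t$ is a derivation, so do $e_{i+1},e_{i+2},\ldots$. This contradicts the definition of $d$.
\end{proof}

\begin{lemma}\label{lem:aperiodic}
No $N(q)$ has an ultimately periodic sequence of two-step centralizers.
\end{lemma}

\begin{proof}
Write $[E_i,E_j]=c(i,j)E_{i+j}$. Since $\ad E_i=(\ad Z)^{i-1}(\ad E_1)$, we have
\[
c(i,j)=\sum_h(-1)^h\binom{i-1}{h}c(1,j+h).
\]
Suppose that $c(1,j)$ has period $P$ for large $j$. By this formula and antisymmetry, $c(i,j)$ depends only on $i$ and $j$ modulo $P$ when both are large. These constants define a Lie algebra $S$ with basis $(\bar E_i)_{i\in\mathbb Z/P\mathbb Z}$, on which $Z$ induces an invertible derivation. By Lemma~\ref{lem:insoluble} it is not abelian. Its centre is graded and $Z$-invariant, hence zero.

Each residue class modulo $P$ contains large integers $i$ such that $qi$ is not a power of $p$. Hence $(\ad\bar E_i)^p$ is inner, by Equation~\eqref{eq:graded}. By Jacobson's formula $(\ad u)^p$ is then inner for every $u\in S$. An inner derivation commuting with $Z$ is zero, so this contradicts Lemma~\ref{lem:jacobson}.
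\end{proof}

\begin{prop}\label{prop:bounded}
If the degree of commutativity is bounded, then $L$ satisfies no nonzero multilinear identity.
\end{prop}

\begin{proof}
For each $q$ choose $\kappa_q\in F$ such that $y=E_1-\kappa_qZ$ centralizes $E_2$ in $N(q)$, and write $[y,E_i]=\alpha_iE_{i+1}$ for $i\ge2$. By Theorem~\ref{thm:type1} and the two lemmas, $\alpha_i=0$ unless $p$ divides $i$. For $i,j\ge2$ we have $c(i,j)=\sum_h(-1)^h\binom{i-1}{h}\alpha_{j+h}$. Lucas' theorem therefore gives
\begin{equation}\label{eq:lucas}
c(p,pj)=\alpha_{pj},\qquad
c(pi-a,pj-b)=\binom{a+b}{a}c(pi,pj),
\end{equation}
the first for $j\ge1$, and the second for $i,j\ge2$ and $0\le a,b<p$.

We first note that $\kappa_q\neq0$ for infinitely many $q$. Otherwise take $q$ with $\kappa_{q'}=0$ for all $q'\ge q$. For such $q'$ we have $[e_{q'},e_{q'j}]=0$ unless $p$ divides $j$. Also, by the first part of Equation~\eqref{eq:lucas}, $[e_{q'},e_{pq'j}]$ vanishes if and only if $[e_{pq'},e_{pq'j}]$ does. By induction on the power of $p$ dividing $j$, we get $[e_q,e_{qj}]=0$ for all $j$. So $I_q$ is abelian, contrary to Lemma~\ref{lem:insoluble}.

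Next we show that if $\kappa_q\ne0$ and $I_q$ satisfies a nonzero multilinear identity $f$ of degree $m\ge2$, then $I_{p^2q}$ satisfies one of degree $m-1$. Let $J$ be the span of the $E_{pi}$ with $i\ge2$, which contains $I_{p^2q}$. By Equation~\eqref{eq:lucas}, the map $E_{pi-a}\mapsto E_{pi}\otimes\xi^a/a!$ identifies the span of all $E_h$ with $h>p$ with the Lie algebra $J\otimes F[\xi]/(\xi^p)$. For $u\in J$ we have $[E_1,u\otimes\xi]=\kappa_qu\otimes1$.

Write $f$ as in Equation~\eqref{eq:eliminate} and choose $j$ with $g_j\ne0$. Given $u_2,\ldots,u_m\in J$, substitute $x_1=E_1$, $x_j=u_j\otimes\xi$, and $x_h=u_h\otimes1$ for the remaining $h$. All summands except the $j$th lie in the ideal $J\otimes(\xi)$. The $j$th equals $\kappa_qg_j(u_2,\ldots,u_m)\otimes1$. Hence $g_j$ is an identity of $J$.

Since the algebras $I_q$ form a descending chain, an identity of $L$ would in this way lead to an identity of degree one on some $I_q$. That is absurd.
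\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section $F$ is any field of characteristic $p$.

(b)$\Rightarrow$(c). After linearization the identity is multilinear. It then holds in $L'=\varprojlim\,(L/L^i)\otimes F'$, where $F'$ is an uncountable algebraically closed extension of $F$. By Propositions~\ref{prop:unbounded} and~\ref{prop:bounded}, $L'$ is algebraic. Let $s'$ be the endomorphism of a tail $(L')^r$ provided by Proposition~\ref{prop:algebraic}.

An $F$-linear map $F'\to F$ induces a homomorphism of $L$-modules $L'\to L$. Composing $s'$ with a suitable one gives a nonzero endomorphism $s$ of the $L$-module $L^r$, with $sL^i\subseteq L^{i+1}$ for $i\ge r$. Its extension to $(L')^r$ commutes with $t$, and so is a power series, of some valuation $h\ge1$. Hence $s$ induces bijections $L^i/L^{i+1}\to L^{i+h}/L^{i+h+1}$, and $L^r$ is free of rank $h$ over $F[[s]]$.

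(c)$\Rightarrow$(d). Let $K=F((s))$ and let $V$ be a complement of the subspace $L^r$ in $L$. The Lie product extends $K$-bilinearly to $(L^r\otimes_{F[[s]]}K)\oplus(V\otimes_FK)$. This is a finite-dimensional Lie algebra over $K$ containing $L$. It has a faithful finite-dimensional representation by Iwasawa's theorem~\cite[Chapter~VI]{Jac62}.

(d)$\Rightarrow$(b)$\Rightarrow$(a). A finite-dimensional Lie algebra satisfies a standard identity. A free Lie algebra of rank two satisfies no identity, as it contains free Lie algebras of every finite rank.

(a)$\Rightarrow$(b). We use a Baire category argument of a standard kind. Let $W_m$ be the space of Lie polynomials in two variables of degree at most $m$. Let $X_m$ be the closed set of pairs $(a,b)\in L\times L$ for which the evaluation map $W_m\to L$ is not injective. By (a) these sets cover $L\times L$, so some $X_m$ has nonempty interior.

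Choose $(a,b)$ in that interior so that the kernel of evaluation has least dimension. Take $i$ so large that $(a+L^i)\times(b+L^i)$ lies in the interior, and that composing the evaluation at $(a,b)$ with $L\to L/L^i$ does not enlarge its kernel. At each point of this coset the kernel is contained in the kernel at $(a,b)$, and so equals it. Thus some nonzero $f\in W_m$ vanishes on the whole coset.

Choose a nonzero bihomogeneous component of $f$ of maximal total degree. Taking iterated differences in directions from $L^i$ shows that its full linearization is an identity of $L^i$. Substituting commutators of length $i$ in disjoint sets of variables, we obtain an identity of $L$. This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:type}]
Apply Theorem~\ref{thm:main} to the completion, which satisfies the same multilinear identities. Here the operator $t\colon e_i\mapsto e_{i+1}$ is defined over $F$. If (c) holds, then $s$ is a power series in $t$. Because $\ad e_n$ is homogeneous, each monomial $t^P$ occurring in $s$ commutes with it on a tail, so $\beta_{i+P}=\beta_i$ for large $i$. Conversely, if $P$ is such a period, then (c) holds with $s=t^P$.

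In the periodic case write $[e_i,e_j]=c(i,j)e_{i+j}$. As in Lemma~\ref{lem:aperiodic}, $c(i,j)$ depends only on $i$ and $j$ modulo $P$ when both are large. Extending it periodically to all $i,j\ge1$ defines a Lie algebra with basis $(e_i)_{i\ge1}$ and derivation $t$. Adjoining $t$ gives the required algebra of type $1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:block}}\label{sec:block}

We rely on three results on finite-dimensional Lie algebras over an algebraically closed field of characteristic $p>3$.
\begin{itemize}
\item A non-abelian Lie algebra with no proper nonzero ideal invariant under all derivations is isomorphic to $B\otimes O_k$ with $B$ simple~\cite{Blo69}.
\item Let $B$ be simple, and let $T$ be a torus of maximal dimension in its $p$-envelope in $\Der B$. If all $1$-sections $\bigoplus_{i\in\F_p}B_{i\alpha}$ are soluble, then $B$ is a Block algebra $B(A,\omega)$, or a special algebra $S(m;\underline n;\Phi(\tau))^{(1)}$ with $m\ge3$~\cite[Theorem~C]{PS}.
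\item That special algebra has dimension $(m-1)(p^{|\underline n|}-1)$, and its derivations are induced by derivations of the divided power algebra $O(m;\underline n)\cong O_{|\underline n|}$; see~\cite[pp.~903--905]{BKK}.
\end{itemize}
Simple algebras with an invertible derivation were studied for $p>7$ by Benkart, Kostrikin and Kuznetsov~\cite{BKK}. In our situation the derivation is also cyclic, and this singles out the Block algebras.

The three alternatives of Theorem~\ref{thm:block} are mutually exclusive, since (i) and (ii) imply a polynomial identity and (ii) implies insolubility. Assume that (i) and (iii) fail. By Theorem~\ref{thm:main}, some tail $L^r$ is a non-abelian Lie algebra over $F[[s_0]]$, for a nonzero $s_0\in tF[[t]]$. Inverting $s_0$ we obtain a Lie algebra $S$, whose underlying space is the field $E=F((t))$. The elements of $E$ which lie in the centroid of $S$ form a field $K$ containing $F((s_0))$. So $K=F((s))$ for some $s$, and $L^r$ is an $F[[s]]$-lattice in $S$.

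\subsection{A cyclic derivation}
Since $E=K[t]$, the associative $K$-algebra generated by $t$ and $\ad S$ acts irreducibly on $S$, with commutant $K$. By the density theorem it equals $\operatorname{End}_K(S)$. Hence $\bar S=S\otimes_K\bar K$ has no proper nonzero $t$-invariant ideal, and so $\bar S\cong B\otimes O_k$ with $B$ simple. The centroid of $\bar S$ is $O_k$. Commutation with $t$ induces a derivation $\partial$ of $O_k$, which has no proper nonzero invariant ideal.

Let $\varepsilon\colon O_k\to\bar K$ be the augmentation, with kernel $\mathfrak m$. The common kernel of the functionals $\varepsilon\partial^i$ is an invariant ideal, so these span the dual of $O_k$. The $k+1$ point derivations $\varepsilon\partial,\varepsilon\partial^p,\ldots,\varepsilon\partial^{p^k}$ are linearly dependent. Thus $\varepsilon Q(\partial)=0$ for a monic $p$-polynomial $Q$ of degree at most $p^k$, and it follows that $Q(\partial)=0$. So $Q$ is the minimal polynomial of $\partial$ and has degree $p^k$. Its coefficients lie in $K$, because the centroid and $\partial$ are defined over $K$.

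Now $Q(t)$ is a derivation of $\bar S$ commuting with $O_k$. It induces a derivation $D$ of $B=\bar S/\mathfrak m\bar S$, with minimal polynomial $g$, say. The image of $g(Q(t))$ is a $t$-invariant subspace of $\mathfrak m\bar S$. It generates a proper $t$-invariant ideal, and so is zero. Thus $g$ is the minimal polynomial over $K$ of the element $Q(t)$ of $E$, and is irreducible over $K$. The minimal polynomial of $t$ has degree $\dim\bar S=p^k\dim B$, whence
\begin{equation}\label{eq:cyclic}
\deg g=\dim B.
\end{equation}
In particular $D$ is invertible, and every endomorphism of $B$ commuting with $D$ is a polynomial in $D$.

\subsection{A torus with trivial centralizer}
Let $\mathfrak g$ be the $p$-envelope of $B$ in $\Der B$. The centralizer of $D$ in $\mathfrak g$ is an abelian restricted subalgebra. Its semisimple elements form a torus $T_0$, which is nonzero by Lemma~\ref{lem:jacobson}.

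The group $\operatorname{Aut}(\bar K/K)$ acts semilinearly on $\bar S$ and preserves its largest nilpotent ideal $\mathfrak m\bar S$. Hence it acts on $B$, commuting with $D$ and normalizing $T_0$. It permutes the generalized eigenspaces of $D$ transitively, because $g$ is irreducible over $K$. As $T_0$ acts on each of them by scalars, $C_B(T_0)$ is an invariant sum of generalized eigenspaces. It is not all of $B$, so it is zero.

Consequently the elements of $\mathfrak g$ acting invertibly on $B$ form a nonempty Zariski open set. For $u\in\mathfrak g$ the powers $u^{[p]^j}$ with $j\ge\dim\mathfrak g$ span a torus, and every torus arises in this way. So the elements for which this torus has maximal dimension also form a nonempty open set. An element of both sets yields a torus $T$ of maximal dimension with $C_B(T)=0$.

\subsection{Identification of $B$}
Each $1$-section of $B$ relative to $T$ is graded over $\mathbb Z/p\mathbb Z$ with trivial zero component. Such an algebra is soluble by Kreknin's theorem~\cite{Kre}. So $B$ is a Block algebra or a special algebra.

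The derivations $\partial$ of $O_l$ for which the functionals $\varepsilon\partial^i$ span the dual form an open set. It is nonempty, as it contains the standard derivation of the divided power algebra $O(1;l)\cong O_l$. The argument given above shows that on this set the characteristic polynomial is a $p$-polynomial, and hence the same is true of every derivation of $O_l$. If $B$ were special, then $D$ would therefore satisfy a $p$-polynomial of degree $p^{|\underline n|}$. Since $p^{|\underline n|}<2(p^{|\underline n|}-1)\le\dim B$, this contradicts Equation~\eqref{eq:cyclic}. Thus $B$ is a Block algebra, and Theorem~\ref{thm:block} is proved.

\section{Construction of algebras of Block type}\label{sec:examples}

Let $F$ be algebraically closed, let $q=p^n$ with $n\ge2$, and put $s=t^{q-1}$. Take any nonzero alternating $n\times n$ matrix $(c_{ab})$ over $F[[s]]$, and set
\[
\omega(x,y)=\sum_{0\le a,b<n}c_{ab}\,x^{p^a}y^{p^b}.
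\]
This is a nonzero alternating biadditive map on the subgroup $A=\F_q\,t$ of $F((t))$.

\begin{prop}\label{prop:examples}
The product
\[
[u,w]=\sum_{\substack{\alpha,\beta\in A\setminus\{0\}\\ \alpha+\beta=t}}\omega(\alpha,\beta)\,u(\alpha)\,w(\beta)
\]
makes $M=F[[t]]$ a Lie algebra over $F[[s]]$, with $M\otimes_{F[[s]]}F((t))\cong B(A,\omega)$. Multiplication by $t$ is a derivation of $M$, and adjoining it gives an insoluble complete Lie algebra of maximal class.
\end{prop}

\begin{proof}
The extension $F((t))/F((s))$ is Galois, and its automorphisms are the substitutions $t\mapsto\alpha$ with $0\ne\alpha\in A$. Hence $u\mapsto\sum_\alpha u(\alpha)b_\alpha$ identifies $M\otimes_{F[[s]]}F((t))$ with the space underlying $B(A,\omega)$. The substitutions fix each $c_{ab}$, so this map respects the products. It turns multiplication by $t$ into the derivation $b_\alpha\mapsto\alpha b_\alpha$.

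Because $v([u,w])\ge v(u)+v(w)+3$, the semidirect sum $L$ of $M$ with this derivation has $L^i=t^{i-1}M$ for $i>1$, and so has maximal class. The product is nonzero and $F[[s]]$-bilinear, so no tail is abelian. Hence every term of the derived series contains a tail.
\end{proof}

For $p>3$ the algebra $B(A,\omega)$ is simple whenever $\omega$ is nondegenerate on $A$~\cite{Blo58}, as happens for $\omega=xy^p-x^py$. Thus simple Block algebras of every dimension $p^n-1$, with $n\ge2$, occur in Theorem~\ref{thm:block}. When $\omega=x^{p^a}y^{p^b}-x^{p^b}y^{p^a}$ the product is homogeneous, and one obtains loop algebras of the kind found by Shalev. In the absence of a grading the matrix $(c_{ab})$ is arbitrary, and in particular may have any rank possible for an alternating matrix.

\end{document}
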